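\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\ringline}{\textsc{Ring Then Line}}

\begin{document}
\title{Online Team Formation under the Weakest Link Synergy:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal repeatedly splits $n$ agents into pairs. An unknown even number $k$ of the agents are skilled, and a pair succeeds only if both of its members are. Eichhorn, Banerjee and Kempe showed that regret $n-k+\lfloor \min(k,n-k)/4\rfloor$ is achievable against an adaptive adversary. Their proof repairs a 1-factorization after every success, through a long case analysis. We give a short, self-contained proof using a different algorithm, which abandons the factorization at the first success and continues on a line, where a single deletion rule replaces the repairs. The same argument bounds the regret by $n-k+1+\sqrt{(n-k)/2}$, so the known lower bound of $n-k$ is tight up to a lower-order term.
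\end{abstract}

\section{Introduction}

A laboratory runs its experiments in pairs, and one careless technician is enough to spoil a run. The manager sees which runs fail, but not who is to blame. Each time a careful technician works with a careless one, talent is wasted. How much must be wasted before all of the careful technicians have found each other?

This is the \emph{weakest link} (\textsf{AND}) setting of online team formation. Eichhorn, Banerjee and Kempe~\cite{EBK} studied it against an adaptive adversary, along with the other symmetric synergy functions. Their hardest theorem, and the subject of this paper, is that with $n$ agents of whom $k$ are skilled, an algorithm that does not know $k$ can achieve regret $n-k+\lfloor\min(k,n-k)/4\rfloor$. Their algorithm seats the agents on two rings and pairs them in order of distance. After each success, it must restore a smaller copy of this structure. The repair depends on the round within a four-round phase and on the position of the team within an odd cycle, and it can take several rounds. The analysis has six cases, several of which branch further.

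We prove the same bound (Theorem~\ref{thm:main}) without ever restoring the ring. The source of the difficulty is that the pairs at a given distance on a ring may form odd cycles. On a line they form paths, so they can always be played in two rounds. A team that first succeeds in round $t$ has caused regret at most $t-1$, and on a line it can be deleted together with $t-1$ unskilled agents, who pay for it. The one exception is the last team, for which the line may be too short. We save up for that team by having two skilled agents test the ends of the line. A ring is needed only until these two agents are found.

The proof also shows that the regret exceeds $n-k$ by at most $1+\sqrt{(n-k)/2}$. The excess in the earlier bound is linear in $n$ when $k=n/2$.

\subsection{Related Work}

The model is due to Johari et al.~\cite{JKKL}, who treat independent random types. Their \textsf{Distributed Learning} policy already uses known skilled agents to test unknown ones.

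The closest work is~\cite{EBK}, whose proof is the only earlier one we know. We take three ideas from it: pairing agents in order of distance, charging a discovered team to the unskilled agents removed around it, and setting aside the successes of round~1. Discovered agents also explore during some of its repairs. What is new here is the passage to a line, the accounting at its ends, and the reseating in Lemma~\ref{lem:ring}. That lemma merges odd cycles using pairs at a neighboring distance, a classical device for factorizing circulant graphs (see Stern and Lenz~\cite{SL}). Our proof does not rely on any result of these papers.

\section{Model}

\subsection{Agents, Types, and Teams}

There are $n$ agents, each with a hidden type in $\{0,1\}$. Of these, $k$ are \emph{1-agents} and $z:=n-k$ are \emph{0-agents}. As in the weakest link section of~\cite{EBK}, both $n$ and $k$ are even, and the algorithm is not told $k$. In each round, it chooses a perfect matching, whose edges are called \emph{teams}, and sees which teams succeed. A team succeeds exactly when it consists of two 1-agents. It is \emph{mixed} if it contains exactly one.

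\subsection{The Adversary and Regret}

The regret in a round is $k/2$ minus the number of successful teams. Hence the total regret is half the total number of mixed teams played. The adversary may choose the types adaptively, provided that its answers remain consistent with some assignment having $k$ 1-agents. Our algorithm is deterministic, so it suffices to bound its regret for every fixed assignment.

\section{The Weakest Link Setting (\textsf{AND})}

\begin{theorem}\label{thm:main}
\ringline{} (Algorithm~\ref{alg:main}) finds an optimal matching, and its regret is at most
\[
n-k+\min\left\{\left\lfloor\frac{\min(k,n-k)}{4}\right\rfloor,\ 1+\sqrt{\frac{n-k}{2}}\right\}.
\]
\end{theorem}

Teams that succeed in round~1 are set aside and replayed forever. This leaves all $z$ 0-agents, and an even number of 1-agents that is at most $\min(k,z)$. We may therefore assume that no team succeeds in round~1, and prove the theorem with $\lfloor k/4\rfloor$ as the first term of the minimum. There is no regret when $k=0$, so we also assume $k\ge2$, and thus $n\ge4$.

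Rounds $2d-1$ and $2d$ form \emph{phase} $d$. Whenever we discuss round $t$, we write
\[
d=\lceil t/2\rceil,\qquad r=\lfloor t/2\rfloor,\qquad\text{so that } t=d+r.
\]

\subsection{The \ringline{} Algorithm}

\begin{algorithm}[h]
\caption{\ringline}\label{alg:main}
\begin{algorithmic}
\STATE Follow the ring schedule until some team succeeds (Lemma~\ref{lem:ring}).
\STATE Cut the ring at one successful team, whose members become the testers (Lemma~\ref{lem:cut}).
\STATE Finish the current phase (Section~\ref{sec:final}).
\WHILE{the line is not empty}
\STATE In phase $d$, play the pairs at distance $d$ and test near the ends (Lemma~\ref{lem:phase}).
\STATE After each round, delete the successful teams from the line (Lemma~\ref{lem:delete}).
\ENDWHILE
\end{algorithmic}
\end{algorithm}

We \emph{delete} agents only when their types are known, and we delete 1-agents in pairs. The line closes up after each deletion. The first two deleted 1-agents are the \emph{testers}, and to \emph{test} an agent is to pair it with a tester, which reveals its type.

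In each round on the line, we specify some teams and either two tests or none. Deleted pairs of 1-agents that are not testing play together. Everyone else is paired arbitrarily, and those outcomes are ignored. Once the line is empty, this gives an optimal matching.

At most once, we insert a \emph{dummy}, which is an imaginary 0-agent. A specified team containing the dummy is recorded as a failure, and its real member joins the agents who are paired arbitrarily.

\paragraph{The balance.} We keep a balance $B$, initially $0$, with four kinds of entries:
\begin{center}
\begin{tabular}{lr}
a 0-agent (possibly the dummy) is deleted & $+2$\\
a 1-agent is deleted after round $t$ & $-t$\\
an undeleted 1-agent plays in a specified team or test that succeeds & $+1$\\
a test fails & $-1$
\end{tabular}
\end{center}
The last three entries charge each 1-agent for every round in which it may have been in a mixed team. So, once the line is empty, at most $2(z+1)-B$ mixed teams have been played, and
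\begin{equation}\label{eq:regret}
\text{Regret}\le z+1-B/2.
\end{equation}

A \emph{hit} is a specified team of two undeleted agents that has just succeeded. Hits are deleted before the next round, and we record their two credits at that time. Two facts will be used repeatedly:
\begin{itemize}[nosep]
\item Deleting a hit of round $t$ together with $s$ 0-agents changes $B$ by $2s-2(t-1)$.
\item Testing an end of the line gains exactly $1$, because we delete the end if the test fails.
\end{itemize}

\paragraph{The invariant.} After round $t$, if $t$ is odd, the algorithm holds a set of disjoint \emph{pending} pairs, each at distance $d$. If $t$ is even, there are no pending pairs. A pending pair is dropped when one of its members is deleted.

\begin{definition}
A line or ring of agents is \emph{$t$-spaced} if
\begin{enumerate}[label=(S\arabic*),nosep]
\item any two 1-agents are at least $d$ apart;
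\item any two 1-agents exactly $d$ apart form a hit or a pending pair; and
\item no 1-agent lies between the members of a hit (on a ring, along a known arc).
\end{enumerate}
An end of a line is \emph{free} unless it is a 1-agent in a pending pair.
\end{definition}

Since hits are disjoint, (S1) and (S2) imply that
\begin{equation}\label{eq:far}
\text{every other 1-agent is at least $r+1$ away from both members of a hit.}
\end{equation}

Before either round of phase $d$, the 1-agents on the line are at least $d$ apart, and their number is even. If the line then has at most $d$ agents, they are all 0-agents, and we delete them and stop. We assume below that this rule is always applied.

\subsection{Deleting a Successful Team}

\begin{lemma}\label{lem:delete}
Let $\{a,b\}$ be a hit on a $t$-spaced line. The algorithm can do one of the following.
\begin{enumerate}[label=(\roman*),nosep]
\item Delete $a$, $b$ and $t-1$ 0-agents, leaving $B$ unchanged. The line remains $t$-spaced, and if its left (right) end was free, then so is its new left (right) end.
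\item Conclude that $a$ and $b$ are the last 1-agents and delete the whole line, decreasing $B$ by at most $2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be to the left of $b$. If $a$ has fewer than $r$ agents to its left and $b$ has fewer than $r$ to its right, then by~\eqref{eq:far} and (S3) there is no other 1-agent. At least $d-1$ 0-agents lie between $a$ and $b$, and $2(d-1)-2(t-1)=-2r$, which gives~(ii).

Otherwise, by symmetry, assume that $b$ has at least $r$ agents to its right. Delete two blocks: $a$ with the next $d-1$ agents, and $b$ with the next $r$ agents. These $t-1$ extra agents are 0-agents by (S1) and~\eqref{eq:far}, so $B$ is unchanged. Each block has at least $d$ agents, so no surviving pending pair straddles it.

Among pairs of surviving 1-agents, the distance changes only for those with $c$ to the left of $a$ and $e$ to the right of $b$. By~\eqref{eq:far}, their new distance is at least
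\[
(r+1)+d+(r+1)-(t+1)=r+1.
\]
For even $t$ this exceeds $d$, and we are done. For odd $t$ it equals $d$. Equality then requires $c,a,b,e$ to have been spaced exactly $d$ apart, so that $\{c,a\}$ and $\{b,e\}$ were pending. Accordingly, whenever $a$ and $b$ were $d$ apart and had pending partners on their outer sides, we make those two partners a pending pair. This preserves (S2).

Finally, let $t$ be odd. No agent becomes pending that was not pending before. If a 1-agent becomes an end, then it was adjacent to a deleted block, and hence exactly $d$ away from $a$ or $b$. Its pending pair is therefore dropped. It is not replaced, since no agent survives on the far side of the hit.
\end{proof}

\subsection{Before the First Success}

\begin{lemma}\label{lem:ring}
There is a schedule that plays every pair in $n-1$ rounds and has the following property. If the first success occurs in a round $t\le n-2$, then the algorithm can arrange the agents in a $t$-spaced ring. The ring includes the dummy only if $d$ is even.
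\end{lemma}

\begin{proof}
Seat the agents at $0,\dots,n-1$ modulo $n$. We maintain that after phase $d<n/2$, the pairs played are exactly those at distance at most $d$ in the current seating. Round $n-1$ then plays the antipodal pairs. Within a phase, we name agents by their seats at its start.

\smallskip\noindent\textbf{Odd $d$.} Play the pairs $\{x,x+d\}$, first for even $x$ and then for odd $x$. After the first of these rounds, the pairs of the second are pending. The ring is $t$-spaced if either round has the first success.

\smallskip\noindent\textbf{Even $d$.} Let $W=\{0,\dots,d-1\}$. At the end of the phase, agents $w$ and $w+1$ will exchange seats, for each even $w\in W$. Every other agent is within distance $d$ of both or neither of them, except for $w-d$ and $w+1+d$, which lie outside $W$. So the exchange alters the set of pairs within distance $d$ only by the replacements
\[
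\{w-d,\,w\}\to\{w-d,\,w+1\},\qquad \{w+1,\,w+1+d\}\to\{w,\,w+1+d\}.
\]
We must therefore play the pairs at distance exactly $d$, with these replacements. Call the resulting graph $H$.

Starting from an even $w\in W$, let $u_i=w+id$ and $v_i=u_i+1$. Let $w'=u_{s+1}$ be the first return to $W$. Then $w'$ is even, and $s\ge1$ because $2d<n$. The graph $H$ is the disjoint union, over $w$, of the even cycles
\[
w,\ u_1,\dots,u_s,\ w'+1,\ v_s,\dots,v_1,\ w.
\]
(For $n=10$ and $d=2$, the only cycle is $0,2,4,6,8,1,9,7,5,3,0$.) Split each cycle into two matchings, and play the one containing $\{v_s,w'+1\}$ first. This completes the schedule.

If the first success occurs in this phase, insert the dummy between seats $d-1$ and $d$.

Suppose that $t=2d-1$. We use the old seating. All pairs at distance less than $d$ have failed, which gives (S1). Not counting the dummy, a hit spans distance at most $d+1<2d$, which gives (S3). The dummy lengthens every pair $\{x,x+d\}$ with $x\in W$. So the unplayed pairs of real agents at distance $d$ are some second-round edges of $H$, together with the pairs $\{u_s,w'\}$. These pairs are disjoint: the second-round edge $\{u_s,w'+1\}$ is too long to be among them, and so is $\{w',w'+d\}$. Declaring them pending gives (S2).

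Suppose that $t=2d$. We use the new seating, in which all pairs within distance $d$ have been played. Before the dummy is inserted, the edges of $H$ have length $d$, except for $\{v_s,w'+1\}$ and $\{w,u_1\}$, which have length $d-1$. The former failed in round $2d-1$, and the latter straddles the dummy. Thus every hit has length $d$ or $d+1$, and all other pairs of 1-agents are more than $d$ apart. This gives (S1)--(S3).
\end{proof}

\begin{lemma}\label{lem:cut}
Let the first success occur in round $t$. Then either $k=2$ and the algorithm knows all types, or it can delete one hit and some 0-agents so that a $t$-spaced line with two free ends remains, and $B\ge2r$.
\end{lemma}

\begin{proof}
If $t=n-1$, then every pair has been played and any two 1-agents are antipodal, so the first alternative holds. Otherwise, take a hit $\{a,b\}$ in the ring of Lemma~\ref{lem:ring}, and its arc from (S3). If fewer than $2r$ agents lie outside this arc, then the first alternative holds by~\eqref{eq:far}.

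In the remaining case, delete the arc and $r$ more agents on each side. By~\eqref{eq:far}, all deleted agents except $a$ and $b$ are 0-agents, so
\[
B\ge 2(d-1+2r)-2(t-1)=2r.
\]
Cutting does not shorten any distance, so the line is $t$-spaced. If $t$ is odd, a 1-agent at an end was exactly $r+1=d$ away from $a$ or $b$. Its pending pair has been dropped, so both ends are free.
\end{proof}

\subsection{After the First Success}

Suppose that a $(2d-1)$-spaced line has no hits and two free ends. In a \emph{closing round}, we test both ends and play all pending pairs that avoid them. This gains $2$. Every pending pair of 1-agents is played, so the line becomes $2d$-spaced.

\begin{lemma}\label{lem:phase}
Let $d\ge2$, and consider a $(2d-2)$-spaced line without hits. If $d=2$, assume that it has an even number of agents. Phase $d$ can be played so that the line ends up $2d$-spaced without hits, and $B$ changes by at least
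\[
2-2\ell-2d\varepsilon,\qquad \ell,\varepsilon\in\{0,1\}.
\]
Here $\varepsilon=1$ exactly if the last pair of 1-agents is deleted in this phase. We have $\ell=1$ only if the phase deletes at least $4d-3$ 0-agents and two pairs of 1-agents other than the last pair.
\end{lemma}

\begin{proof}
Write the line as $x_0,\dots,x_m$. The pairs at distance $d$ form disjoint paths, one for each residue modulo $d$. On each path, we choose one of the two sets of alternate edges to play in round $2d-1$, and the other set becomes pending. Any such choice makes the line $(2d-1)$-spaced.

After each round, we first carry out the steps described below, and then delete the remaining hits by Lemma~\ref{lem:delete}. Those deletions are free, apart from a cost of at most $2r\le2d$ for the last pair. This is covered by the term $2d\varepsilon$, so our aim is to gain $2$ from the other steps.

\medskip\noindent\textbf{Case 1: $2d$ does not divide $m$.} The ends lie on different paths, or on one path with an odd number of edges. We can therefore choose the first matching to avoid both ends, and test them in round $2d-1$. This gains $2$. In round $2d$, we play the pending pairs.

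\medskip\noindent\textbf{Case 2: $2d$ divides $m$.} Now $d\ge3$, so $x_0$, $x_1$ and $x_{m-1}$ lie on different paths. Choose the first matching to avoid $x_0$ and $x_{m-1}$ and to contain $\{x_1,x_{d+1}\}$. The path from $x_0$ to $x_m$ has an even number of edges, so the matching also contains $\{x_{m-d},x_m\}$. In round $2d-1$, test $x_0$ and $x_{m-1}$. The test of $x_0$ gains $1$.

\smallskip\noindent\textbf{Case 2(a): $\{x_{m-d},x_m\}$ fails.} If $x_{m-1}$ is a 1-agent, its test gains $1$. Otherwise we delete it, again gaining $1$, and let $x_m$ take its place in the pending pair with $x_{m-1-d}$. The line remains spaced, because only $x_m$ has moved, and the pair $\{x_{m-d},x_m\}$ is known to fail. We have gained $2$, and we play the pending pairs in round $2d$.

\smallskip
In the remaining two cases, $\{x_{m-d},x_m\}$ succeeds. Then $x_{m-1}$ is a 0-agent, so the two tests together gain $0$. The right end is not pending, so it remains free as the hits are deleted. If the line is emptied before round $2d$, then $\varepsilon=1$ and $B$ has fallen by at most $2d-2$, as required. Assume that it is not.

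\smallskip\noindent\textbf{Case 2(b): $x_0$ is a 0-agent.} It was deleted, and $x_1$ was not pending, so the left end is free as well. A closing round gains $2$.

\smallskip\noindent\textbf{Case 2(c): $x_0$ is a 1-agent.} Write the current line as $y_0,\dots,y_p$, where $y_0=x_0$. Each hit removed exactly $2d$ agents, so $2d$ divides $p$. The number of 1-agents is even, so $p\ge2d$. In round $2d$, play $\{y_0,y_d\}$, test $y_{d+1}$ and $y_p$, and play all pending pairs that avoid these four agents. This reveals the types of $y_d$ and $y_{d+1}$.

If both are 0-agents, then every pending pair of 1-agents has been played, and $y_0$ is at least $d+2$ away from the next 1-agent. We can thus delete the 0-agent $y_1$ and keep the line $2d$-spaced. This deletion and the failed test of $y_{d+1}$ gain $1$, and the test of $y_p$ gains another~$1$.

Otherwise, $y_j$ is a 1-agent for some $j\in\{d,d+1\}$. We claim that $y_0$ and $y_j$ are the only 1-agents among $y_0,\dots,y_{2d}$. This follows from (S1), except for $y_{2d}$ when $j=d$. There it follows from (S2), since $y_d$ was pending with $y_0$. Delete $y_0,\dots,y_{2d}$, which leaves a $2d$-spaced line. The team $\{y_0,y_d\}$ and the test of $y_{d+1}$ contribute $2-1$ if $j=d$, and $0+1$ if $j=d+1$. Together with the deletion, they change $B$ by
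\[
1+2(2d-1)-2\cdot 2d=-1.
\]
If $\{y_0,y_j\}$ was the last pair, then $\varepsilon=1$. The test of $y_p$ costs at most $1$, so the phase changes $B$ by at least $-2\ge2-2d$. If it was not the last pair, then $p>2d$, the test of $y_p$ gains $1$, and the total gain is $0$. Only in this event do we set $\ell=1$. The phase has then deleted $\{x_{m-d},x_m\}$ and $\{y_0,y_j\}$, along with $(2d-2)+(2d-1)$ 0-agents.
\end{proof}

\subsection{The Regret Bound}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the first success occur in round $t\le n-1$. In the first alternative of Lemma~\ref{lem:cut}, the regret is $t-1\le n-2=z$, and we are done.

Otherwise, cut the ring and delete the remaining hits. If $t$ is odd and the line is not empty, play a closing round and delete its hits. If $t=2$, the dummy is still unused, and we append it to the line if the number of agents on it is odd. Now apply Lemma~\ref{lem:phase} in each later phase. The line eventually empties, since it does not grow while $d$ does.

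If $k=2$, the line contains no 1-agent. Then $B$ never falls below $2r\ge2$, and~\eqref{eq:regret} bounds the regret by $z$.

Let $k\ge4$. The cut gives $B\ge2r$, and a closing round raises this bound to $2d$ when $t$ is odd. Hence, at the end of the phase $d$ of the first success, $B\ge2d$ if 1-agents remain, and $B\ge0$ by Lemma~\ref{lem:delete} if none do. Let $D$ be the phase in which the last pair is deleted, and let $\lambda$ be the number of phases with $\ell=1$. Summing Lemma~\ref{lem:phase} over the phases $d+1,\dots,D$ gives
\[
B\ge 2D-2\lambda-2D=-2\lambda
\]
at the end of phase $D$. Later phases do not decrease $B$. By~\eqref{eq:regret}, the regret is at most $z+1+\lambda$.

It remains to bound $\lambda$. The testers, the last pair, and the two pairs from each of the $\lambda$ phases are all different. Thus $4+4\lambda\le k$, that is, $1+\lambda\le\lfloor k/4\rfloor$. Moreover, the $\lambda$ phases have distinct indices, each at least $3$. Counting the 0-agents that they delete gives
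\[
z+1\ge\sum_{i=3}^{\lambda+2}(4i-3)=2\lambda^2+7\lambda,
\]
and so $\lambda\le\sqrt{z/2}$.
\end{proof}

\section{Conclusion}

The weakest link bound of~\cite{EBK} follows from one ring schedule, one deletion rule, and a short analysis of the ends of a line. The proof also locates the regret beyond $n-k$. One unit pays for the dummy, and each further unit arises from a single configuration in Case~2(c). Together with the lower bound of $n-k$ in~\cite{EBK}, Theorem~\ref{thm:main} shows that the optimal regret is $n-k+O(\sqrt{n-k})$ for all even $k\ge2$.

Two questions remain:
\begin{enumerate}
\item Is the optimal regret always $n-k+O(1)$? The additive term cannot be dropped altogether, since~\cite{EBK} shows that regret $7$ is unavoidable for $n=10$ and $k=4$.
\item Does a similarly short argument handle odd $k$? There, one mixed team per round is unavoidable and causes no regret, so the accounting would have to change.
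\end{enumerate}

\end{document}
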